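\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
\large\textbf{Area spectra of near extremal black holes\\ with three coalescing horizons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} Maggiore's rule gives near extremal de Sitter black holes an equally spaced area spectrum with quantum $8\pi\hbar$. This result concerns two merging horizons. We treat the ultracold limit of the Reissner-Nordstr\"om de Sitter black hole, in which three horizons merge, in every dimension $D\ge4$. For a given multipole we determine, with error bounds, all quasinormal frequencies in a fixed disc. Their number diverges as the inverse temperature. They form a mirror pair of oscillating towers and one purely damped tower, whose spacings tend to the surface gravities of the cosmological and the Cauchy horizon. The area spectrum of the event horizon is then not equally spaced, and we find the exact limiting distribution of its gaps. The mean gap is always $8\pi\hbar$, but the variance depends on the black hole.

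\bigskip
\textbf{1. Introduction}

Bekenstein argued that the area of a black hole horizon is an adiabatic invariant and should have an equally spaced spectrum \cite{Bek}. Hod proposed to read the spacing from the highly damped quasinormal modes (QNMs) \cite{Hod}, and Kunstatter put this proposal in Bohr-Sommerfeld form \cite{Kun}. Maggiore then identified the physical frequency of a mode with the modulus $|\omega|$ \cite{Mag}. A transition between neighbouring levels changes the mass $\mathcal M$ by
\begin{equation}\label{rule}
\Delta\mathcal M=\hbar\,\Delta|\omega| ,
\end{equation}
taken at large overtone number. For the Schwarzschild black hole this gives $\Delta A=8\pi\hbar$, in units $c=G=1$.

Chen, Yang and Zu \cite{CYZ} combined (\ref{rule}) with the first law for Schwarzschild de Sitter and higher dimensional Reissner-Nordstr\"om de Sitter (RNdS) black holes whose event and cosmological horizons almost coincide. They found equal spacing with $\Delta A=8\pi\hbar$, whatever the parameters. The uncharged case was also treated in \cite{LXL}. These arguments rest on the P\"oschl-Teller frequencies \cite{CL,Mol}, which require the metric function to be close to a quadratic between the horizons.

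The RNdS family has three extremal limits \cite{Rom}. In the Nariai limit, just described, the event horizon meets the cosmological horizon. In the cold limit it meets the Cauchy horizon, and Hintz proved in four dimensions that the scalar QNMs of the size of the surface gravity become equally spaced \cite{Hin}. Corrections in both limits were computed in \cite{FKMY}. In the ultracold limit all three horizons meet. This point is excluded in \cite{Hin}. Gwak recently observed that the wave equation becomes semiclassical there at fixed angular momentum, and he obtained the oscillating modes of fixed overtone number from the WKB formula at the top of the barrier \cite{Gwak}. Those modes are weakly damped, so (\ref{rule}) does not apply to them. At the other end, the monodromy method describes the limit of infinite damping on a fixed background \cite{MN,NS}. Sk\'akala used it to propose that each horizon has its own equally spaced spectrum, which forces the ratios of the surface gravities to be rational \cite{Ska}.

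In this paper we obtain the area spectrum in the ultracold limit. Theorem 1 gives the complete list of QNMs in a disc whose radius stays fixed as the horizons merge. Theorem 2 gives the distribution of the gaps between the physical frequencies. It shows that the value $8\pi\hbar$ of \cite{CYZ} survives as a mean, while equal spacing is a degenerate case. Both theorems are statements about the wave equation. Their translation into areas assumes (\ref{rule}), as in the works above.

Section 2 sets up an exact condition for the QNMs and recovers the Nariai result. Section 3 derives the area spectrum near the ultracold point from Theorem 1, which is proved in Section 4. Section 5 contains the discussion.

\bigskip
\textbf{2. Area spectrum of a near Nariai black hole}

The RNdS metric in $D=d+2$ dimensions is
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_d^2,\qquad
f=1-\lambda r^2-\frac{2M}{r^{d-1}}+\frac{Q^2}{r^{2d-2}} .
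\end{equation}
The Cauchy, event and cosmological horizons lie at $r_-<r_h<r_c$, with surface gravities $\kappa_j=|f'(r_j)|/2$. Let $\Omega_d$ be the area of the unit sphere. The mass is $\mathcal M=d\,\Omega_dM/8\pi$ and the areas are $A_j=\Omega_dr_j^d$. Differentiating $f(r_j)=0$ at fixed $Q$ and $\lambda$ gives the first law at each horizon. Together with (\ref{rule}) it yields, to first order in $\hbar$,
\begin{equation}\label{area}
|\Delta A_j|=8\pi\hbar\,\frac{\Delta|\omega|}{\kappa_j}.
\end{equation}

A neutral perturbation with time dependence $e^{-i\omega t}$ obeys
\begin{equation}\label{wave}
f(f\psi')'+(\omega^2-fU)\psi=0 .
\end{equation}
Let $r_0$ be the radius at which the horizons merge. We assume that $U$ is holomorphic near $r_0$, real for real $r$, continuous in the parameters, and that $U(r_0)>0$ at extremality. For a scalar field of mass $\mu$,
\[
U=\mu^2+\frac{\ell(\ell+d-1)}{r^2}+\frac{d\,f'}{2r}+\frac{d(d-2)f}{4r^2},
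\]
so the assumption holds unless $\mu=\ell=0$. Tensor gravitational perturbations have the same $U$ with $\mu=0$ \cite{KI}.

Let $z=\int dr/f$, and write $[\varphi,\psi]=f(\varphi\psi'-\varphi'\psi)$ for the Wronskian. Let $\psi_h\sim e^{-i\omega z}$ and $\psi_c\sim e^{i\omega z}$ be the Frobenius solutions at $r_h$ and $r_c$. The QNMs are the zeros of the entire function
\[
W(\omega)=\frac{[\psi_h,\psi_c]}{\Gamma(1-i\omega/\kappa_h)\,\Gamma(1-i\omega/\kappa_c)} .
\]
They are the frequencies at which some mode is smooth across both future horizons. There are none with $\im\omega>0$, because $-\partial_z^2+fU$ is a positive operator.

Let $T(\omega)$ be the trace of the monodromy of (\ref{wave}) along a loop that encloses $r_h$ and $r_c$ only, and put $\tau_\pm=1/\kappa_h\pm1/\kappa_c$. Then
\begin{equation}\label{Phi}
\Phi(\omega):=2\cosh(\pi\omega\tau_+)-T(\omega)=\frac{\pi^2}{\kappa_h\kappa_c}\,W(\omega)W(-\omega).
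\end{equation}
This is a form of the known relation between monodromy and scattering data \cite{CLMR,CN}. To check it for generic $\omega$, write the monodromy at $r_j$ as $\cosh(\pi\omega/\kappa_j)+N_j\sinh(\pi\omega/\kappa_j)$, where $N_j$ has eigenvalue $\pm1$ on $\psi_j(\pm\omega)$. The Wronskians $[\psi_h(\omega),\psi_h(-\omega)]=2i\omega$ and $[\psi_c(\omega),\psi_c(-\omega)]=-2i\omega$ give
\[
\operatorname{Tr}N_hN_c=2-\omega^{-2}\,[\psi_h,\psi_c](\omega)\,[\psi_h,\psi_c](-\omega).
\]
The reflection formula for $\Gamma$ now gives (\ref{Phi}). Hence the QNMs with $\im\omega<0$ are exactly the zeros of $\Phi$ there, with the same multiplicities.

In the Nariai limit the loop can be held fixed, so $T$ is holomorphic in $\omega$ and continuous in the parameters. At extremality and $\omega=0$, the point $r_0$ is a regular singular point with exponents $-\frac12\pm i\nu$, where $\nu^2=2U(r_0)/|f''(r_0)|-\frac14$. Suppose $\nu>0$. Then $T=-2\cosh2\pi\nu(\omega)$ in a fixed disc about $\omega=0$, with $\nu(\omega)$ holomorphic and close to $\nu$. The QNMs in that disc solve
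\[
\omega=\frac{2}{\tau_+}\left[\pm\nu(\omega)-i\left(n+\tfrac12\right)\right].
\]
Their spacing is $\kappa_h(1+O(\kappa_h))$, and (\ref{area}) gives $\Delta A_h\to8\pi\hbar$ at large $n$. This is the result of \cite{CYZ}. The argument fails when $r_-$ also approaches $r_h$, because the loop is then pinched.

\bigskip
\textbf{3. Area spectrum of a higher dimensional near ultracold black hole}

At the ultracold point $f=f'=f''=0$ at $r_0$, and $r_0^3f'''(r_0)=-4(d-1)^2$. Near it,
\[
f=-g(r)(r-r_-)(r-r_h)(r-r_c),
\]
with $g$ holomorphic near $r_0$ and positive for real $r$. We rescale $r$ and $t$ so that $g(r_h)=U(r_h)=1$. This does not affect the ratios in (\ref{area}). Define
\begin{equation}
\epsilon=r_c-r_-,\qquad \vartheta=\frac{r_h-r_-}{r_c-r_-}.
\end{equation}
We assume $\delta\le\vartheta\le1-\delta$ for a fixed $\delta>0$. Below, $c$ and $C$ are positive constants independent of $\epsilon$, $\vartheta$ and $\omega$, and $a\asymp b$ means $cb\le a\le Cb$. Up to factors $1+O(\epsilon)$,
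\begin{equation}\label{kappas}
2\kappa_-=\vartheta\epsilon^2,\qquad 2\kappa_h=\vartheta(1-\vartheta)\epsilon^2,\qquad 2\kappa_c=(1-\vartheta)\epsilon^2 .
\end{equation}
Integrating $1/f$ around a fixed circle about $r_0$ gives the sharper relation
\begin{equation}\label{sum}
\frac1{\kappa_h}=\frac1{\kappa_c}+\frac1{\kappa_-}+O(1).
\end{equation}

Let $x=r-(r_-+r_h+r_c)/3$, and let $x_j$ be the positions of the horizons. Write
\[
P(x)=-(x-x_-)(x-x_h)(x-x_c)=-x^3+3p^2x+u,\qquad p>0.
\]
Then $p\asymp\epsilon$ and $2p^3\pm u\asymp\epsilon^3$. The local minimum of $P$ is $P(-p)=-E_0$, with $E_0=2p^3-u$. On the two branches $H_\pm$ of the hyperbola $x=\pm\sqrt{p^2+y^2/3}+iy$, the cubic is real and equals $\pm v_\pm(y)$, where
\[
v_\pm(y)=2\sqrt{p^2+y^2/3}\,\left(p^2+4y^2/3\right)\pm u\ \asymp\ (\epsilon+|y|)^3 .
\]
Define the elliptic integrals
\begin{equation}\label{R}
R_\pm(\zeta)=\frac1\pi\int_0^\infty\frac{dy}{\zeta+\sqrt{\zeta^2+v_\pm(y)}},\qquad \re\zeta>0,
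\end{equation}
extended by continuity to $\re\zeta=0$, and set
\begin{equation}
\alpha(\omega)=\frac{\omega}{\kappa_c}-R_-(\omega),\qquad
\beta(\sigma)=\frac{\sigma}{\kappa_-}-R_+(\sigma).
\end{equation}
For a frequency $\omega$ put $s=\max(\epsilon,|\omega|^{2/3})$ and $h=s^{1/2}$.

\medskip
\textbf{Theorem 1.} \emph{There are $\epsilon_0,\Omega_0>0$ such that, for $\epsilon<\epsilon_0$, all QNMs with $|\omega|\le\Omega_0$ are simple. They are exactly the members in this disc of three sequences $\omega_n$, $-\bar\omega_n$ and $-i\sigma_n$, $n=0,1,2,\dots$, where $\re\omega_n>0$, $\sigma_n>0$ and}
\begin{equation}\label{quant}
\alpha(\omega_n)=-i\left(n+\tfrac12\right)+O(h),\qquad
\beta(\sigma_n)=n+\tfrac12+O(h).
\end{equation}
\emph{The errors are uniform in $n$, $\epsilon$ and $\vartheta$.}
\medskip

We record the properties of $R_\pm$ that will be used. If $\zeta$ lies in one of the two right-hand quadrants, then $\sqrt{\zeta^2+v_\pm}$ lies in the same quadrant. The denominator in (\ref{R}) therefore has modulus $\asymp|\zeta|+\sqrt{v_\pm}$ and nonnegative real part. It follows that
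\begin{equation}\label{Rsize}
\re R_\pm\asymp|R_\pm|\asymp1/h,\qquad \im\zeta\cdot\im R_\pm\le0,
\end{equation}
where the lower bound comes from the range $y\ge Cs$. Also
\begin{equation}\label{Rprime}
R_\pm'(\zeta)=-\frac1\pi\int_0^\infty\frac{dy}{\sqrt{\zeta^2+v_\pm}\,\bigl(\zeta+\sqrt{\zeta^2+v_\pm}\bigr)} .
\end{equation}
For $|\zeta|\ge C\epsilon^{3/2}$, rotating the path to $\arg y=-\pi/6$ continues $R_\pm$ holomorphically to the sector $-2\pi/3\le\arg\zeta\le\pi/6$, with $R_\pm=O(1/h)$. Dominated convergence and Cauchy's estimate give, inside this sector,
\begin{equation}\label{Rlarge}
R_\pm(\zeta)=c_*\zeta^{-1/3}(1+o(1))\quad\text{as }|\zeta|/\epsilon^{3/2}\to\infty,
\qquad R_\pm'(\zeta)=O(|\zeta|^{-4/3}),
\end{equation}
with $c_*=\frac{\sqrt3}{2\pi}\int_0^\infty dy/(1+\sqrt{1+y^3})>0$.

Maggiore's rule is meant for strongly damped modes. By (\ref{quant}) and (\ref{Rsize}), $\re\omega_n\asymp\epsilon^2/h$, so the damping dominates when $n\gg\epsilon^{-1/2}$. In the range $\epsilon^{-1/2}\ll n\ll\epsilon^{-2}$ we have $|\omega_n|\asymp\sigma_n\asymp n\epsilon^2$. Set
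\[
e_n=(\epsilon n^2)^{-2/3}+(\epsilon^2n)^{1/3},
\]
which is small in this range. Then $h$, $\epsilon^2R_\pm'$ and $\re\omega_n/|\omega_n|$ are all $O(e_n)$. Subtracting consecutive equations in (\ref{quant}) gives
\begin{equation}\label{spacing}
|\omega_{n+1}|-|\omega_n|=\kappa_c\,(1+O(e_n)),\qquad
\sigma_{n+1}-\sigma_n=\kappa_-(1+O(e_n)).
\end{equation}
Neither tower is spaced by $\kappa_h$. If (\ref{area}) is applied within one tower, we obtain, up to factors $1+O(e_n)$,
\begin{equation}\label{towers}
\begin{array}{lll}
\text{oscillating tower:}& |\Delta A_c|=8\pi\hbar,\quad& \Delta A_h=8\pi\hbar/\vartheta,\\[2pt]
\text{damped tower:}& |\Delta A_-|=8\pi\hbar,& \Delta A_h=8\pi\hbar/(1-\vartheta).
\end{array}
\end{equation}

The other way to apply (\ref{area}) is to list all physical frequencies in increasing order. The modes $\omega_n$ and $-\bar\omega_n$ define the same physical frequency and are counted once, as in Section 2. By (\ref{sum}), the two towers together have density $1/\kappa_h$.

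\medskip
\textbf{Theorem 2.} \emph{Fix $\vartheta\in(0,1)$ and let $m=\min(\vartheta,1-\vartheta)$. Let $\epsilon\to0$ and $\Omega\to0$ with $\Omega/\epsilon^{3/2}\to\infty$. Order the numbers $|\omega_n|$ and $\sigma_n$ that lie in $[\Omega,2\Omega]$, and divide the gaps between neighbours by $\kappa_h$. The distribution of these gaps converges to}
\begin{equation}\label{law}
(1-2m)\,\delta_{1/(1-m)}+2m\,\mathrm{Unif}\left[0,\frac1{1-m}\right].
\end{equation}
\emph{Here $\delta_a$ is the point mass at $a$, and $\mathrm{Unif}$ is the uniform probability distribution.}

\medskip
\emph{Proof.} Let $N=\Omega/\epsilon^2$ and $\Lambda=\Omega^{-1/3}$. Then $\Lambda\to\infty$ and $\Lambda/N\to0$. For $\nu\asymp N$, solve $\alpha(\omega(\nu))=-i\nu$. By (\ref{Rlarge}),
\[
\omega(\nu)=\kappa_c\left[-i\nu+c_*e^{i\pi/6}(\kappa_c\nu)^{-1/3}(1+o(1))\right],
\]
and therefore
\[
F(\nu):=\beta(|\omega(\nu)|)=\frac{\kappa_c}{\kappa_-}\,\nu-c_*\left(1+\frac{\kappa_c}{2\kappa_-}\right)(\kappa_c\nu)^{-1/3}(1+o(1)).
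\]
Write $|\omega(\nu)|^2=\omega(\nu)\overline{\omega(\bar\nu)}$. This shows that $F$ extends holomorphically, with the same expansion, to complex $\nu$ within a distance $cN$. Cauchy's estimate then gives $F'\asymp1$ and $-F''\asymp\Lambda/N^2$.

Van der Corput's inequality \cite[Theorem 5.9]{Tit} states that if $|G''|\asymp\rho$ on an interval of length $O(N)$, then $\sum e^{2\pi iG(n)}=O(N\rho^{1/2}+\rho^{-1/2})$. For each integer $j\ne0$ it gives
\[
\sum_{n\asymp N}e^{2\pi ijF(n+1/2)}=O\left(\Lambda^{1/2}+N\Lambda^{-1/2}\right)=o(N).
\]
By Weyl's criterion, $F(n+\frac12)$ is equidistributed modulo one. By (\ref{quant}), $\beta(|\omega_n|)=F(n+\frac12)+o(1)$. Thus the oscillating frequencies are uniformly distributed within the gaps of the damped tower. The inverse function of $F$ obeys the same derivative bounds, so the same statement holds with the towers exchanged.

By (\ref{kappas}) and (\ref{spacing}), in units of $\kappa_h$ the denser tower has density $1-m$ and gaps $1/(1-m)$, and the sparser tower has density $m$. Two points of the sparser tower can share a gap only if both lie within $o(1)$ of its ends. By equidistribution this concerns a vanishing fraction of the points. Each remaining point cuts one gap into two uniformly distributed pieces. The pieces have density $2m$ and the uncut gaps have density $1-2m$, which proves (\ref{law}). \hfill$\square$
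\medskip

The first two moments of (\ref{law}), together with (\ref{area}), give for the event horizon
\begin{equation}\label{moments}
\langle\Delta A_h\rangle=8\pi\hbar,\qquad
\operatorname{Var}\Delta A_h=(8\pi\hbar)^2\,\frac{m(2-3m)}{3(1-m)^2}.
\end{equation}
The mean is independent of the black hole, the dimension and the field. The variance is positive for every $\vartheta\in(0,1)$, so the spectrum is not equally spaced. For $\vartheta=\frac12$ the gaps fill the interval $[0,16\pi\hbar]$ uniformly.

\bigskip
\textbf{4. Quasinormal modes of the near ultracold black hole}

We now prove Theorem 1. We compute $T$ from Wronskians of WKB solutions along suitable paths, a device familiar from \cite{GMN}. The paths below keep the errors uniform even when the three horizons are much closer to each other than the turning points are.

Put $\sigma=i\omega$, $E=\sigma^2$, $k^2=E+fU$ and $S=\int k\,dx/f$. Since $\Phi(-\bar\omega)=\overline{\Phi(\omega)}$, it is enough to find the zeros of $\Phi$ in the quadrant
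\[
\mathcal Q=\{\re\omega\ge0,\ \im\omega\le0\},
\]
where $\im E\ge0$. For $|E-E_0|\ge\eta\epsilon^3$ we distinguish
\[
\text{region I: }|\arg(E-E_0)|\ge2\pi/5,\qquad
\text{region II: }|\arg(E-E_0)|\le2\pi/5 .
\]
In both regions $|E-E_0|\ge cs^3$. The small constant $\eta$ and a large constant $L$ are fixed before $\epsilon_0$ and $\Omega_0$.

\medskip
\emph{(a) WKB solutions.} Call a path admissible if it has length $O(s)$, lies in $|x|\le Cs$, and satisfies
\[
|k|^2\ge cs^3,\qquad |\arg(k\,dx/f)|\le\pi/2-c
\]
for one continuous choice of the sign of $k$. We use Olver's theorem \cite[Chapter 6, Theorem 11.1]{Olv}. Along a path on which $\re S$ does not decrease, (\ref{wave}) has a solution $k^{-1/2}e^S(1+\varepsilon)$ such that $|\varepsilon|$ and $|f\varepsilon'/k|$ are at most $e^{\mathcal V}-1$. Here
\[
\mathcal V=\int\left|k^{-1/2}\left(f\,(k^{-1/2})'\right)'\right|\,|dx|
\]
is taken from the start of the path. No factor $1/f$ occurs in $\mathcal V$. On an admissible path, $\mathcal V$ and $fk'/k^2$ are $O(h)$, so that
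\begin{equation}\label{LG}
\psi=k^{-1/2}e^S(1+O(h)),\qquad f\psi'=k^{1/2}e^S(1+O(h)).
\end{equation}
Reversing the path gives a solution with $S$ replaced by $-S$. If the path starts at a horizon, (\ref{LG}) is the Frobenius solution that vanishes there.

For $|x|\le Cs$ we have $f=P(1+O(s))$ and $k^2=E+P+O(s^4)$. It therefore suffices to check admissibility for $f=P$ and $U=1$.

We close our paths at the point $b=Ls$. For $|x|\ge Ls$ we have $k\,dx/f=\pm(1+O(1/L)+O(s))\,dZ$, where $Z=2(-x)^{-1/2}$ is cut along the positive axis and $\re Z\ge0$. Take a point with $|x|=Ls$ and $\pi/3\le|\arg x|\le\pi$. Join it to $b$, within the same closed half plane, by a curve that is a straight segment in $Z$. On this \emph{closing arc} $\re Z$ decreases, and the segment makes an angle of at most $\pi/4$ with the real axis. Closing arcs are therefore admissible.

Finally, for the monodromy $\mathsf M$ and any two solutions,
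\begin{equation}\label{trace}
T\,[\varphi,\psi]=[\mathsf M\varphi,\psi]+[\varphi,\mathsf M\psi].
\end{equation}

\medskip
\emph{(b) Region I.} Let $\omega\in\mathcal Q$. Go up $H_-$ inside $|x|\le Ls$, and close the loop through $b$ by two closing arcs. This loop runs clockwise around $x_h$ and $x_c$.

On $H_-$ take $k=i\sqrt{v_--E}$. Then $|k|^2\ge c|E-E_0|$, the argument of $\sqrt{v_--E}$ lies in $[-3\pi/10,0]$, and $|\arg(-i\,dx)|\le\pi/6$. Hence $|\arg(k\,dx/P)|\le7\pi/15$. At the lower end of $H_-$ we have $dS\approx dZ$, and at the upper end $dS\approx-dZ$. Thus $\re S$ also increases on both closing arcs, and the whole loop is admissible.

Along the loop $\arg k$ decreases by $2\pi$, so $k^{-1/2}$ changes sign. Applying (\ref{trace}) to the growing and the decaying solution gives
\[
T=-e^{\oint dS}(1+O(h))-e^{-\oint dS}(1+O(h)).
\]
To evaluate the period we use the identity
\begin{equation}\label{split}
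\frac kf=\frac\sigma f+\frac U{k+\sigma}.
\end{equation}
The first term contributes exactly $\pi\omega\tau_-$, by residues. In the second term $|k+\sigma|\ge cs^{3/2}$, so replacing $f$ by $P$ and $U$ by $1$ changes its integral by $O(s\cdot s^{-1/2})=O(h)$. The integrand then decays as $|x|^{-3/2}$, and the closing arcs can be pushed to infinity. What remains is $\int_{H_-}dx/(k+\sigma)=2\pi R_-(\omega)$. Since $\re R_-\ge c/h$, we conclude that
\begin{equation}\label{one}
T=-e^{\Pi}(1+O(h)),\qquad \Pi(\omega):=\pi\omega\tau_-+2\pi R_-(\omega).
\end{equation}

\medskip
\emph{(c) Region II.} Here $\re\sigma>0$, and we allow both signs of $\im E$. On the real half line $x\le x_h$ we have $P\ge-E_0$, hence $\re k^2\ge cs^3$. With the principal root $k$, the segments $[x_-,x_h]$ and $[-Ls,x_-]$ are admissible.

We also need the curve $\gamma$ through $x_h$ on which $\re P=0$. Write $x=\xi+iy$. The equation $\xi(3p^2+3y^2-\xi^2)=-u$ has exactly one root $\xi(y)$ in $(-p,p)$, and $|\xi(y)|$ does not increase with $|y|$. Because $|u|\le2p^3$,
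\[
3|\xi|y^2\le(p-|\xi|)^2(2p+|\xi|).
\]
Together with $4|\xi|(2p+|\xi|)\le3(p+|\xi|)^2$, this gives $2|\xi y|\le p^2-\xi^2$. Since $P'=3(p^2-\xi^2+y^2-2i\xi y)$, we obtain $|\arg P'|\le\pi/4$ on $\gamma$.

On $\gamma$ we have $P=it$ with $t$ real, and $dx/P=dt/(tP')$, where $|t|$ increases away from $x_h$. Moreover $\re(E+P)=\re E\ge cs^3$, so $|\arg k|\le\pi/4-c$ for $|x|\le Ls$. Thus the upper and lower halves $\gamma^\pm$, traversed from $x_h$ to $|x|=Ls$, are admissible.

Measure $S$ from a point of $(x_-,x_h)$. Let $\varphi\approx k^{-1/2}e^{-S}$ and $\psi\approx k^{-1/2}e^{S}$ be the solutions that vanish at $x_-$ and at $x_h$ respectively. Then $[\varphi,\psi]=2+O(h)$. Denote by $\varphi^\pm$ and $\psi^\pm$ their continuations to $b$ through the upper and the lower half plane. Equation (\ref{trace}) reads
\begin{equation}\label{trace2}
T\,[\varphi,\psi]=[\varphi^+,\psi^-]+[\varphi^-,\psi^+].
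\end{equation}
We follow $\varphi^\pm$ along the negative axis and $\psi^\pm$ along $\gamma^\pm$, and then along a closing arc. In each case the real part of the exponent increases along the entire path, so (\ref{LG}) holds at $b$. Let $k_b$ be the value of $k$ at $b$ with argument near $\pi/2$. On the closing arcs $\arg k$ changes, to leading order, by $\frac32$ times the change of $\arg x$. This gives the following values at $b$.
\begin{center}
\begin{tabular}{c|cccc}
 &$\varphi^+$&$\psi^+$&$\varphi^-$&$\psi^-$\\ \hline
approximate $\arg k$&$-3\pi/2$&$-\pi/2$&$3\pi/2$&$\pi/2$\\
$k^{-1/2}/k_b^{-1/2}$&$-1$&$i$&$-i$&$1$\\
$f\times$ logarithmic derivative&$-k_b$&$-k_b$&$k_b$&$k_b$
\end{tabular}
\end{center}
Substitution in (\ref{trace2}) yields
\begin{equation}\label{two}
T=-e^{\Pi_1}(1+O(h))-e^{\Pi_2}(1+O(h)).
\end{equation}
Each exponent is the integral of $dS$ over a closed contour around $x_h$ and $x_c$. The contour runs from $b$ to the negative axis, along the real axis past $x_-$ to $x_h$, and back to $b$ along one half of $\gamma$. For $\Pi_1$ it is counterclockwise and uses $\gamma^-$. For $\Pi_2$ it is clockwise and uses $\gamma^+$. By (\ref{split}), and up to errors $O(h)$ that we absorb in (\ref{two}),
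\[
\Pi_1=i\pi\sigma\tau_-+K^-,\qquad \Pi_2=-i\pi\sigma\tau_-+K^+,
\]
where
\[
K^\pm=\left(\int_{-\infty}^{x_h}+\int_{\gamma^\pm}\right)\frac{dx}{\sigma+\sqrt{E+P}}
\]
and $\gamma^\pm$ now extend to infinity.

Between $\gamma$ and $H_+$ we have $\re P\ge0$, so $\gamma$ can be deformed to $H_+$ without meeting a turning point. This gives $K^+-K^-=2\pi iR_+(\sigma)$. By (\ref{sum}),
\begin{equation}\label{diff}
\Pi_1-\Pi_2=2\pi i\beta(\sigma)+O(h).
\end{equation}
Now let $\im E>0$. We have $\im P>0$ to the left of the lower half of $H_-$, and also between the upper halves of $H_-$ and $H_+$. The path of $K^+$ can be deformed to $H_-$ through these two regions. Hence $K^+=2\pi R_-(\omega)$, and $\Pi_2=\Pi$ in $\mathcal Q$.

We need one more consequence of these identities. If the $\kappa_j$ are replaced by the values belonging to $P$, then $2\int_0^\infty dy/v_-=\pi\tau_-$ by residues, and so $\Pi=2\int_0^\infty\sqrt{\omega^2+v_-}\,dy/v_-$. The replacement changes $\Pi$ and $\beta$ by $O(|\omega|/\epsilon)$. For real $E>E_0$ we have $\Pi_1=\overline{\Pi_2}$. Therefore, for real $\sigma>0$,
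\begin{equation}\label{onset}
\im\Pi=-2\int_{y>0,\;v_-<E}\sqrt{E-v_-}\,\frac{dy}{v_-}+O(\sigma/\epsilon),
\end{equation}
and $\beta=-\im\Pi/\pi+O(\sigma/\epsilon)$ when $E\ge E_0$. In particular $\beta(\sqrt{E_0})=O(\epsilon^{1/2})$.

\medskip
\emph{(d) The zeros in regions I and II.} Equations (\ref{Phi}), (\ref{one}), (\ref{two}) and (\ref{diff}) give, in $\mathcal Q$,
\begin{equation}\label{master}
e^{-\Pi}\Phi=1+O(h)+e^{2\pi\alpha(\omega)}+\chi\,e^{2\pi i\beta(\sigma)}(1+O(h)),
\end{equation}
with $\chi=0$ in region I and $\chi=1$ in region II. By (\ref{Rsize}), $\im\beta\ge\re\omega/\kappa_-\ge0$. So there are no zeros with $\re\alpha>1$.

Consider next the set $|\re\alpha|\le1$. There $\re\omega\asymp\epsilon^2/h$ by (\ref{Rsize}). For small $\eta$ this set therefore avoids the disc $|E-E_0|\le3\eta\epsilon^3$, and on it the last term of (\ref{master}) is $O(e^{-c/h})$.

By (\ref{Rprime}), $\im\alpha'>0$ in the interior of $\mathcal Q$, and $\alpha'>0$ on the positive axis. Integration along segments shows that $\alpha$ is injective in the interior. Look at the boundary of the quarter disc $|\omega|\le2\Omega_0$ in $\mathcal Q$. On the real side $\alpha$ is real and increases from below $-1$ to above $1$. On the imaginary side $\re\alpha\le-c/h$. On the arc $|\alpha|=2\Omega_0/\kappa_c+O(1/h)$. Hence the image of the quarter disc contains the half strip
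\[
|\re\alpha|\le1,\qquad -3\Omega_0/2\kappa_c<\im\alpha<0 .
\]
On the preimage of this half strip $|\alpha'|\asymp\epsilon^{-2}$. For $|\omega|\ge C\epsilon^{3/2}$ this follows from (\ref{Rlarge}). For smaller $|\omega|$ it follows by compactness in the variables $\vartheta$ and $\omega/\epsilon^{3/2}$.

We may thus use $\alpha$ as the variable in the equation $1+e^{2\pi\alpha}=O(h)$. Rouch\'e's theorem gives one simple zero within $O(h)$ of each point $-i(n+\frac12)$, and there are no others in the half strip. These zeros are the $\omega_n$.

It remains to consider $\re\alpha<-1$. Here a zero requires $\chi=1$ and $|e^{2\pi i\beta}|\ge\frac12$, so it lies in the part of region II where $|\im\beta|\le1$. In that part $|\re\omega|\le\kappa_-$, the hyperbolic cosine in (\ref{Phi}) is bounded, and $\re\Pi_{1,2}\ge c/h$. This holds on both sides of the imaginary axis, by the symmetry $\sigma\to\bar\sigma$. Therefore
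\[
e^{-\Pi_2}\Phi=1+e^{2\pi i\beta}+O(h).
\]
For $|\arg\sigma|\le\pi/4$, (\ref{Rprime}) gives $1/\kappa_-\le\re\beta'\le|\beta'|\le C\epsilon^{-2}$. So $\beta$ is injective there, and it is real on the real axis. Rouch\'e's theorem gives one simple zero near each half integer value of $\beta$ in region II, and there are no others. Each zero is unique in a disc symmetric under $\sigma\to\bar\sigma$, so $\sigma$ is real. These zeros are the $\sigma_n$ outside a neighbourhood of $E_0$.

\medskip
\emph{(e) The beginning of the damped tower.} Let $\mathcal D$ be a disc in the $E$ plane about $E_0$, with radius between $2\eta\epsilon^3$ and $3\eta\epsilon^3$. Choose the radius so that $\beta$ equals an integer $J$ at the right end of $\mathcal D$. In this disc $h\asymp\epsilon^{1/2}$.

Of the paths in (c), only the segment $[x_-,x_h]$ fails to be admissible in $\mathcal D$. Normalize $\varphi$ and $\psi$ as $(|x-x_j|/\epsilon)^{\sigma/2\kappa_j}$ at their horizons, and put $w=[\varphi,\psi]$. The right side of (\ref{trace2}) is computed as before, and the segment does not enter (\ref{diff}). Thus
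\begin{equation}\label{wT}
wT=-\mathcal N\left[1+O(h)+e^{2\pi i\beta}(1+O(h))\right]\quad\text{in }\mathcal D .
\end{equation}
Here $\mathcal N$ is the nonvanishing WKB value of $-[\varphi^-,\psi^+]$. Its logarithm is holomorphic and $O(1/h)$ on a disc of radius $c\epsilon^3$, with $c$ independent of $\eta$. Hence $\log\mathcal N$, $\beta$ and $\omega\tau_+$ vary by at most $C\eta/h$ on $\mathcal D$.

We claim that $|w/\mathcal N|\le e^{-(c_1-C\eta)/h}$ on the boundary of $\mathcal D$, with $c_1>0$ independent of $\eta$. In region I this follows from (\ref{one}), (\ref{wT}) and $\re\Pi\ge c_1/h$. In region II it follows from the WKB value of $w$ used in (c), which gives $|w/\mathcal N|\asymp e^{-\re\Pi_2}$. The lower half of the boundary is covered by conjugation.

By the maximum principle, $w\cosh(\pi\omega\tau_+)/\mathcal N$ is exponentially small throughout $\mathcal D$ once $\eta$ is small. So $w\Phi/\mathcal N$ equals the bracket in (\ref{wT}). As in (d), $w\Phi$ has one simple real zero with $\beta=n+\frac12+O(h)$ for each $n=0,\dots,J-1$.

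A zero of $w$ gives a bound state of $-\partial_z^2+fU$ on $(r_-,r_h)$ with energy $-E$. It therefore has real $E\le E_0(1+O(\epsilon))$, and so $\beta\le O(h)$ by (\ref{onset}). Consequently the $J$ zeros just found belong to $\Phi$.

To see that $\Phi$ has no further zeros in $\mathcal D$, follow the upper half of the boundary from right to left. There $e^{2\pi\alpha}$ is exponentially small. Wherever $\chi|e^{2\pi i\beta}|\ge\frac12$, we are within $O(\epsilon^2)$ of the right end in the variable $\sigma$, and $\re\beta=J+O(h)$. The right side of (\ref{master}) thus has positive real part throughout, and its argument is $O(h)$ at both ends. By (\ref{onset}), $\im\Pi$ goes from $-\pi J+O(h)$ to $O(h)$. Since $\Phi$ is real at both ends, its argument increases by exactly $\pi J$. The lower half contributes the same amount, so $\Phi$ has exactly $J$ zeros in $\mathcal D$.

Finally, $\Phi$ has no zeros on the real axis, by (\ref{master}), so neither has $W$. Together with (\ref{Phi}), this completes the proof of Theorem 1. \hfill$\square$

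\bigskip
\textbf{5. Discussion and Conclusion}

Theorem 1 can be compared with the known low overtones. The reflection $x\to-x$ exchanges the roles of $\alpha$ and $\beta$. Expanding (\ref{onset}) and its reflected form at the thresholds gives, for fixed $n$,
\begin{align*}
\omega_n&=\sqrt{2p^3+u}\,\left[1-i\sqrt{3p}\left(n+\tfrac12\right)\right]+O(\epsilon^{5/2}),\\
\sigma_n&=\sqrt{2p^3-u}\,\left[1+\sqrt{3p}\left(n+\tfrac12\right)\right]+O(\epsilon^{5/2}).
\end{align*}
The first line agrees with Eq.~(30) of \cite{Gwak}. The second line describes the beginning of the damped tower, which is set by the potential well between the Cauchy and event horizons. Theorem 1 follows both towers from these values up to $n$ of order $\epsilon^{-2}$.

The known area spectra appear at the ends of (\ref{law}). As $\vartheta\to1$ the oscillating tower carries almost all levels and $\kappa_c/\kappa_h\to1$, which is the Nariai result of \cite{CYZ}. As $\vartheta\to0$ the damped tower dominates and $\kappa_-/\kappa_h\to1$, in agreement with the cold frequencies of \cite{Hin}. In between, the condition $r_c-r_h\to0$ still holds, but equal spacing fails whether one uses a single tower or the whole list in the following sense: a single tower gives a quantum that depends on $\vartheta$, and the whole list gives unequal gaps. Equation (\ref{towers}) also shows that each tower gives the quantum $8\pi\hbar$ to one of the other two horizons. In this range of overtones no rationality condition of the kind proposed in \cite{Ska} is needed.

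Our estimates have limits. They are not uniform as $\vartheta$ tends to $0$ or $1$, and they exclude charged fields and the massless scalar with $\ell=0$. Like \cite{CYZ}, we take the overtone number large within the near extremal regime. Frequencies above $\Omega_0$, including the limit studied in \cite{NS}, are not covered.

In conclusion, we have determined all low frequency QNMs of a near ultracold black hole in a given multipole and in any dimension $D\ge4$. Under Maggiore's rule the mean area quantum of the event horizon is $8\pi\hbar$ for every ratio of the horizon separations. The individual gaps follow the distribution (\ref{law}), which reduces to equal spacing only when two of the horizons are much closer to each other than to the third.

\begin{thebibliography}{99}
\bibitem{Bek} J. D. Bekenstein, Lett. Nuovo Cim. \textbf{11} (1974) 467.
\bibitem{Hod} S. Hod, Phys. Rev. Lett. \textbf{81} (1998) 4293.
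\bibitem{Kun} G. Kunstatter, Phys. Rev. Lett. \textbf{90} (2003) 161301.
\bibitem{Mag} M. Maggiore, Phys. Rev. Lett. \textbf{100} (2008) 141301.
\bibitem{CYZ} D. Chen, H. Yang and X. Zu, \emph{Area spectra of near extremal black holes}, arXiv:1004.2916.
\bibitem{LXL} W. Li, L. Xu and J. Lu, arXiv:1004.2606.
\bibitem{CL} V. Cardoso and J. P. S. Lemos, Phys. Rev. D \textbf{67} (2003) 084020.
\bibitem{Mol} C. Molina, Phys. Rev. D \textbf{68} (2003) 064007.
\bibitem{Rom} L. J. Romans, Nucl. Phys. B \textbf{383} (1992) 395.
\bibitem{Hin} P. Hintz, \emph{Quasinormal modes of near-extremal Reissner-Nordstr\"om-de Sitter spacetimes}, arXiv:2504.01734.
\bibitem{FKMY} H. Furugori, N. Kubo, H. Motohashi and D. Yoshida, arXiv:2609.17471.
\bibitem{Gwak} B. Gwak, \emph{Geometrically induced semiclassical limit for quasinormal modes and greybody factors in higher-dimensional near-ultracold spacetimes}, arXiv:2610.28367.
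\bibitem{MN} L. Motl and A. Neitzke, Adv. Theor. Math. Phys. \textbf{7} (2003) 307.
\bibitem{NS} J. Nat\'ario and R. Schiappa, Adv. Theor. Math. Phys. \textbf{8} (2004) 1001.
\bibitem{Ska} J. Sk\'akala, \emph{Quasi-normal modes, area spectra and multi-horizon spacetimes}, arXiv:1204.3566.
\bibitem{KI} H. Kodama and A. Ishibashi, Prog. Theor. Phys. \textbf{111} (2004) 29.
\bibitem{CLMR} A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1304.3781.
\bibitem{CN} B. Carneiro da Cunha and F. Novaes, arXiv:1508.04046.
\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\bibitem{GMN} D. Gaiotto, G. W. Moore and A. Neitzke, arXiv:0907.3987.
\bibitem{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\end{thebibliography}

\end{document}
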